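# Heat equations with long-range potentials of arbitrary Hermite rank in every dimension: the full subcritical regime and a drop of the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation on $\mathbb R^d$ with potential $\varepsilon^{-\gamma}\Phi(g(x/\varepsilon))$, where $g$ is Gaussian with correlation exponent $\alpha$ and $\Phi$ is a polynomial of Hermite rank $m$. Convergence to a Hermite-driven limit was known for $d=1$. We prove it, after renormalisation, in every dimension and in the whole subcritical range $m\alpha<\min(d,4)$. We also find a transition in dimensions $d\ge3$. For generic $\Phi$, constant counterterms suffice if and only if $(2m-1)\alpha\le4$. Beyond this threshold a random limit already appears at the smaller amplitude $\varepsilon^{-1-\alpha/4}$, and its driving noise is Gaussian although $m\ge2$. For even $\Phi$ the corresponding limit is driven by Rosenblatt noise.

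## 1. Setting and results

Let $d\ge1$, $0<\alpha<d$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $g$ be a continuous, centred, stationary Gaussian field on $\mathbb R^d$ with variance one and covariance $\int e^{ix\cdot\eta}f(\eta)\,d\eta$. We always assume that
$$f(\eta)=|\eta|^{\alpha-d}b(\eta),$$
where $b\ge0$ is even, bounded and continuous at $0$, with $b(0)>0$. In the regimes that involve renormalisation we also assume
$$b(\eta)\le C\langle\eta\rangle^{-\alpha-\delta_0}\quad\text{for some }\delta_0>0.\tag{B}$$
The covariance $(1+|x|^2)^{-\alpha/2}$ satisfies all these conditions.

Put $f_\varepsilon(\eta)=|\eta|^{\alpha-d}b(\varepsilon\eta)$ for $\varepsilon\in[0,1]$. Let $I_k$ be the $k$-fold Wiener–Itô integral of a fixed white noise, in spectral form [15]. Writing $Q=\eta_1+\dots+\eta_k$, set
$$X_\varepsilon^{:k:}(x)=I_k\Big(e^{iQ\cdot x}\prod_i f_\varepsilon(\eta_i)^{1/2}\Big),\qquad X_\varepsilon=X^{:1:}_\varepsilon,\qquad X_\varepsilon^{:0:}=1 .$$
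For $\varepsilon>0$, the field $X_\varepsilon$ has the law of $\varepsilon^{-\alpha/2}g(\cdot/\varepsilon)$, and $X_\varepsilon^{:k:}=\varepsilon^{-k\alpha/2}H_k(\varepsilon^{\alpha/2}X_\varepsilon)$, with $H_k$ the monic Hermite polynomial. For $k\alpha<d$, the random distribution $X_0^{:k:}$ is the *Hermite noise* of order $k$ [5]. It is Gaussian for $k=1$ and is Rosenblatt noise for $k=2$.

Let $\Phi=\sum_{q=m}^Mc_qH_q$ with $m\ge1$ and $c_m\neq0$. The potential
$$V_\varepsilon^\gamma=\sum_q c_q\,\varepsilon^{q\alpha/2-\gamma}X_\varepsilon^{:q:}$$
has the law of $\varepsilon^{-\gamma}\Phi(g(\cdot/\varepsilon))$. For bounded continuous initial data $\varphi$, the solution of $\partial_tu=\frac12\Delta u+Vu$ is
$$u[V](t,x)=\mathbb E^B\Big[\varphi(x+B_t)\exp\int_0^tV(x+B_\tau)\,d\tau\Big].$$
We write $P_t=e^{t\Delta/2}$. *Convergence of solutions* means convergence in probability, as $\varepsilon\to0$, locally uniformly on $[0,\infty)\times\mathbb R^d$.

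### Previous results

* **Arbitrary rank.** Lechiheb [13, Theorem 3.2] proved that $u[V_\varepsilon^{m\alpha/2}]$ converges when $d=1$ and $m\alpha<1$. His method is one-dimensional, and he leaves $d\ge2$ open. Lang and Xanh [12] proved convergence in law of the lattice analogue of the Feynman–Kac exponent, but not of the solution, for $m\alpha<\min(d,2)$.
* **Rank one.** For $\alpha<2$, Gaussian potentials were treated by Bal [2] and Komorowski–Nieznaj [11], and imaginary potentials of rank one by Gu–Bal [8].
* **Singular noise.** Renormalised parabolic Anderson models with Gaussian noise were constructed in [9, 4], and in the full subcritical regime on $\mathbb R^d$ by Ferdinand, Mackowiak and Minguella [7]. See [16] for the Hamiltonian and [3, 6] for general renormalisation theories, which we do not use.

To my knowledge, no convergence theorem for these solutions to a random limit was available for $m\ge2$ and $d\ge2$.

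### New results

**Theorem 1.** *Let $d\ge 1$ and $m\alpha<\min(d,4)$. If $m\alpha\ge2$, assume (B). There are deterministic polynomials $\Pi_\varepsilon$ of degree less than $m$, independent of $\varphi$, such that*
$$u\big[V_\varepsilon^{m\alpha/2}-\Pi_\varepsilon(X_\varepsilon)\big]$$
*converges. Moreover:*

1. *$\Pi_\varepsilon=0$ if $m\alpha<2$.*
2. *$\Pi_\varepsilon$ is a constant if $(2m-1)\alpha<4$, or if $\Phi$ is even and $(m-1)\alpha<2$.*
3. *The limit, denoted $U_{m,c_m}$, depends on $(b,\Phi)$ only through $b(0)$, $m$ and $c_m$.*
4. *The limit is random. For $\varphi=1$, as $t=2^{-i}\to0$,*
$$t^{m\alpha/4-1}\big(U_{m,c_m}(t,0)-1\big)\longrightarrow c_m\int_0^1P_\tau X_0^{:m:}(0)\,d\tau\quad\text{in law},$$
*and the right side is a nonzero element of the $m$-th Wiener chaos.*

We regard $U_{m,c}$ as the renormalised solution of $\partial_tu=\frac12\Delta u+cX_0^{:m:}u$. The condition $m\alpha<d$ is the condition for this noise to exist, and $m\alpha<4$ is scaling subcriticality. The case $d=1$ recovers the convergence theorem of [13], without its assumption (G2) on the covariance.

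To describe what happens when only constants may be subtracted, put
$$J_l=2\int|z|^{-2}f^{*l}(z)\,dz>0,$$
which is finite when $\min(l\alpha,d)>2$, and
$$e_1=2\sum_{q\ge m}(q+1)!\,c_qc_{q+1}J_q,\qquad e_2=\sum_{q\ge m}\big(q\,q!\,c_q^2J_{q-1}+(q+2)!\,c_qc_{q+2}J_q\big).$$

**Theorem 2 (drop of the rank).** *Assume (B). Let $j=2$ if $\Phi$ is even and $j=1$ otherwise. Suppose that*
$$\gamma_*:=1+j\alpha/4<\tfrac12\min(m\alpha,d,4)\qquad\text{and}\qquad e_j\ne0 .$$

1. *There are constants $C_\varepsilon$ such that $u[V_\varepsilon^{\gamma_*}-C_\varepsilon]$ converges to $U_{j,e_j}$.*
2. *Let $\gamma\in(\gamma_*,2)$ and $\varphi=1$. For any constants $C_\varepsilon$ and any sequence $\varepsilon\to0$, the family $u[V_\varepsilon^\gamma-C_\varepsilon]$ is not tight in $C([0,\infty)\times\mathbb R^d)$.*

**Corollary 3 (sharp threshold).** *Assume (B), $2<m\alpha<\min(d,4)$ and $e_1\neq0$. There exist constants $C_\varepsilon$ such that $u[V_\varepsilon^{m\alpha/2}-C_\varepsilon]$ converges for all $\varphi$ if and only if $(2m-1)\alpha\le4$.*

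For example, take $d=3$ and the covariance $(1+|x|^2)^{-\alpha/2}$, and subtract only constants.

* For $\Phi=H_2+H_3$, the limiting noise is Rosenblatt if $\alpha<4/3$ and Gaussian if $4/3<\alpha<2$. For $3/2<\alpha<2$ the potential has integrable covariance, yet the limiting noise is long-range.
* For $\Phi=H_4$, the limiting noise has order four if $\alpha<2/3$ and order two if $2/3<\alpha<1$.

Informally, long waves of $g$ shift the argument of $\Phi$, and the Hermite rank is unstable under shifts [1]. The second-order effective potential responds to this shift with coefficient $e_j$.

**Method.** We estimate finitely many Dyson coefficients of the semigroup by induction over dyadic times. The main tool is a norm on their chaos kernels that is stable under composition and gains a power under time averaging. Several ideas are borrowed: the dyadic decomposition of Varadhan and Le Gall [18], the separation of relevant and irrelevant terms from flow equations [17, 6], Lyons' extension argument [14], and growing exponential weights as in [9].

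From Gaussian analysis we use the bound $\mathbb E|I_k(F)|^2\le k!\|F\|_{L^2}^2$, the equivalence of moments on a fixed chaos, and the product formula [10, 15]. The last states that $I_k(F)I_{k'}(G)$ is the sum, over partial matchings of $l$ variables of $F$ with $l$ variables of $G$, of $I_{k+k'-2l}\big(\int F(\eta,-\xi)G(\eta',\xi)\,d\xi\big)$.

## 2. A general convergence theorem

Fix $0<\gamma<\min(d/2,2)$, and assume (B) if $\gamma\ge1$. Put
$$N=\Big\lfloor\frac2{2-\gamma}\Big\rfloor,\qquad \mathcal R=\{(n,k):n\ge2,\ k\ge0,\ n(2-\gamma)+k\alpha/2\le2\}.$$
If $(n,k)\in\mathcal R$, then $n\le N$ and $k\alpha/2\le2\gamma-2<\gamma$. Also $(n,0)\in\mathcal R$ for $2\le n\le N$. If $\gamma<1$, then $N=1$ and $\mathcal R$ is empty.

**Theorem 4.** *Let $a_q^\varepsilon$ $(1\le q\le M)$ and $r^\varepsilon_{n,k}$ $((n,k)\in\mathcal R)$ be real, bounded in $\varepsilon\in(0,1]$, and convergent to $a_q^0$, $r_{n,k}^0$ as $\varepsilon\to0$. Assume $|a_q^\varepsilon|\le C\varepsilon^{q\alpha/2-\gamma}$ whenever $q\alpha/2>\gamma$. Then there are real numbers $C^\varepsilon_{n,k}$ such that $u[V_\varepsilon]$ converges, where*
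$$V_\varepsilon=\sum_qa_q^\varepsilon X_\varepsilon^{:q:}+\sum_{(n,k)\in\mathcal R}(r^\varepsilon_{n,k}-C^\varepsilon_{n,k})X_\varepsilon^{:k:}.$$
*The limit depends on $(b,a,r)$ only through $(b(0),a^0,r^0)$. If $a_q^\varepsilon$ and $r^\varepsilon_{n,k}$ vanish for all odd $q$ and $k$, then $C_{n,k}^\varepsilon=0$ for odd $k$. Finally,*
$$C^\varepsilon_{2,k}=\sum_{q+q'-2l=k}a_q^\varepsilon a_{q'}^\varepsilon\, l!\binom ql\binom{q'}l\int_0^1(1-\tau)\int e^{-\tau|z|^2/2}f_\varepsilon^{*l}(dz)\,d\tau.\tag{2.1}$$

The proof occupies the rest of this section and Sections 3–5.

**Parameters.** Choose $s\in(\gamma,\min(d/2,2))$ so close to $\gamma$ that, with $\kappa=2-s$:

* $s<q\alpha/2$ whenever $q\alpha/2>\gamma$;
* $n\kappa+k\alpha/2>2$ for all $(n,k)\notin\mathcal R$ with $n\ge2$, $k\ge 0$;
* $2\kappa>2-\gamma$.

Then $n\kappa+k\alpha/2<2$ on $\mathcal R$, and $N\kappa<2<(N+1)\kappa$. Fix $0<\delta<\min(1,2-s)$. Write
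$$\mathbb D=\{2^{-i}:i\ge0\},\qquad\Lambda_t=\sqrt t+\varepsilon,\qquad \chi_T(Q)=\langle\sqrt TQ\rangle^{2\delta-4}.$$
Sums over times run over $\mathbb D$. Constants in $\lesssim$ do not depend on the times or on $\varepsilon\in[0,1]$.

Let $w_0(\eta)=|\eta|^{\alpha-d}$. For $\varepsilon>0$ let
$$w_\varepsilon(\eta)=w_0(\eta)\langle\varepsilon\eta\rangle^{-\alpha-\delta_0}\ \text{ if }\gamma\ge1,\qquad w_\varepsilon=f_\varepsilon/\|b\|_\infty\ \text{ if }\gamma<1.$$
In both cases $f_\varepsilon\lesssim w_\varepsilon\le w_0$ and $\int w_\varepsilon\lesssim\varepsilon^{-\alpha}$. On $(\mathbb R^d)^k$ we write $dw=\prod_iw_\varepsilon(\eta_i)\,d\eta_i$.

**Lemma 5.** *Let $k\ge1$ and $0\le t\le T\le1$ with $T,\Lambda_t>0$. Let $E_t=\{\max_i|\eta_i|\le t^{-1/2}\}$, with $E_0$ the whole space.*

*(a) If $0\le\rho\le s$ and $2\rho<k\alpha$, then $\int_{E_t}\chi_T(Q)\,dw\lesssim\Lambda_t^{-k\alpha}(\Lambda_t/\Lambda_T)^{2\rho}$.*

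*(b) If $\gamma\ge1$ and $t>0$, then $\int_{E_t}\chi_T(Q)\,t^2|\eta_1|^4\,dw\lesssim\Lambda_t^{-k\alpha}(t/T)^s$.*

*(c) If $k\alpha\le2\gamma$, then $\int\chi_T(Q)\,dw\lesssim\Lambda_T^{-k\alpha}$.*

*Proof.* Let $\vartheta_i\ge0$ and $\sum\vartheta_i=2\rho\le2s$. Since $2s<\min(d,4-2\delta)$, we have $\|\chi_T\|_{L^{d/(2\rho)}}\lesssim T^{-\rho}$. The inequalities of Hölder and Young give
$$\int\chi_T(Q)\prod_i\psi_i(\eta_i)\,d\eta\lesssim T^{-\rho}\prod_i\|\psi_i\|_{L^{d/(d-\vartheta_i)}}.\tag{2.2}$$
For $0\le\vartheta<\alpha$,
$$\|w_\varepsilon\mathbf 1_{|\eta|\le t^{-1/2}}\|_{L^{d/(d-\vartheta)}}\lesssim\Lambda_t^{\vartheta-\alpha}.$$
To see this, use $w_\varepsilon\le w_0$ on $|\eta|\le1/\varepsilon$. On the complement, interpolate between $w_\varepsilon\le\varepsilon^{d-\alpha}$ and $\int w_\varepsilon\lesssim\varepsilon^{-\alpha}$.

For (a), apply (2.2) with all $\vartheta_i=0$ and with all $\vartheta_i=2\rho/k$. Then use $\min(1,\Lambda_t/\sqrt T)\le2\Lambda_t/\Lambda_T$.

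For (b), note that $w_\varepsilon(\eta)\lesssim\Lambda_t^{-\alpha}|\eta|^{-d}$ on $|\eta|\le t^{-1/2}$. The $L^{d/(d-2s)}$ norm of $t^2|\eta|^4w_\varepsilon$ on this ball is therefore $\lesssim\Lambda_t^{-\alpha}t^s$. Apply (2.2) with $\vartheta_1=2s$ and the other $\vartheta_i=0$.

For (c), the total mass gives the bound $\varepsilon^{-k\alpha}$. The Riesz identity $w_0^{*k}=c|Q|^{k\alpha-d}$ gives the bound $T^{-k\alpha/2}$. ∎

## 3. Symbols

A *$k$-leg symbol at time $t$* is a holomorphic function $F(p,\eta)$ on the tube
$$\Big\{(p,\eta)\in\mathbb C^d\times(\mathbb C^d)^k:\ |\operatorname{Im}p|+\sum_i|\operatorname{Im}\eta_i|<t^{-1/2}\Big\}$$
for which the norm below is finite. For real $(p,\eta)$ put
$$F^t(p,\eta)=\sup\Big\{|F(p+p',\eta+\eta')|:\ |p'|+\sum_i|\eta_i'|<t^{-1/2}\Big\},$$
where $p',\eta'$ are complex, and define
$$[F]_t(\eta)=\sup_pF^t(p,\eta)+t^{d/2}\int F^t(p,\eta)\,dp,\qquad \|F\|_t^2=\int[F]_t^2\,\langle\sqrt tQ\rangle^{2\delta}\,dw .$$
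For $k=0$ there is no $\eta$-integral and $Q=0$. A *symbol* is a finite formal sum of components with different numbers of legs. Its norm is the sum of their norms. It is *even* if $F(-p,-\eta)=F(p,\eta)$.

We write $\|\cdot\|_{t,\varepsilon}$ when $\varepsilon$ matters. Clearly $\|F\|_{t,\varepsilon}\le\|F\|_{t,0}$ and $\|F\|_t\lesssim\|F\|_{t/2}$. For $\gamma\ge1$ the weight is positive, so the norm controls local uniform convergence in the tube and the space of $k$-leg symbols is complete.

Define $F\star_\varepsilon G$ as the sum, over all partial matchings of legs of $F$ with legs of $G$, of
$$\int F\Big(p+\sum\eta_i'+\sum\xi_i;\ \eta,-\xi\Big)\,G(p;\ \eta',\xi)\prod_if_\varepsilon(\xi_i)\,d\xi.\tag{3.1}$$
The variables $\mp\xi$ occupy the matched slots. This product preserves evenness, and reality at real arguments.

**Lemma 6.** *Let $\gamma\ge1$.*

*(a) $\|F\star_\varepsilon G\|_t\lesssim\|F\|_t\|G\|_t$.*

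*(b) If $\|F\|_{t,0},\|G\|_{t,0}<\infty$, then $\|F\star_\varepsilon G-F\star_0G\|_{t,0}\to0$ as $\varepsilon\to0$.*

*(c) If $F$ has $k$ legs, then $|F(p,\eta)|\lesssim\Lambda_t^{k\alpha/2}\|F\|_t$ for all complex $(p,\eta)$ with $|\operatorname{Im}p|+\sum|\eta_i|\le0.9\,t^{-1/2}$.*

*Proof.* An admissible complex perturbation of $(p,\eta,\eta')$ in (3.1) induces admissible perturbations of both factors. Bound the first factor by its supremum in $p$. The bracket $[\,\cdot\,]_t$ of (3.1) is then at most
$$\int[F]_t(\eta,-\xi)\,[G]_t(\eta',\xi)\prod_if_\varepsilon(\xi_i)\,d\xi.$$
The total momentum of (3.1) is the sum of the total momenta of the two factors, and $\langle x+y\rangle\le\sqrt2\langle x\rangle\langle y\rangle$. Cauchy–Schwarz in $\xi$ and $f_\varepsilon\lesssim w_\varepsilon$ give (a). The same majorant gives holomorphy.

For (b), replace $\prod f_\varepsilon$ by $|\prod f_\varepsilon-\prod f_0|$ and use dominated convergence.

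For (c), we have $|F(p,\eta)|\le[F]_t(\eta^0)$ for every real $\eta^0$ with $\sum|\eta_i^0|<0.1\,t^{-1/2}$. This set has $w$-measure $\gtrsim\Lambda_t^{-k\alpha}$. ∎

Write $p^2=p\cdot p$, also for complex $p$, and let
$$\mathcal E_{\tau,\tau'}=\exp\big(-\tau(p+Q)^2/2-\tau'p^2/2\big).$$
For $t\le T$ in $\mathbb D$, define a $k$-leg symbol $\iota_T^k$ and an averaging operator by
$$\iota_T^k=\int_0^T\mathcal E_{\tau,T-\tau}\,d\tau,\qquad \mathcal A_{T,t}F=\sum_{i=0}^{T/t-1}\mathcal E_{it,\,T-t-it}\,F.$$
Then $\iota_t^k(0,0)=t$ and $\mathcal A_{T,t}\iota_t^k=\iota_T^k$.

If $p$ is real and $|p'|<T^{-1/2}$, then $\operatorname{Re}(p+p')^2\ge|p|^2/2-3/T$. Also $\max(|p|,|p+Q|)\ge|Q|/2$. Hence, with $p_\flat=\min(|p|,|p+Q|)$ and $T/2\le\tau+\tau'\le T$,
$$(\mathcal E_{\tau,\tau'})^T\lesssim e^{-Tp_\flat^2/16}\,e^{-\min(\tau,\tau')|Q|^2/32}.\tag{3.2}$$
Integrating gives $[\iota_T^k]_T\lesssim T\langle\sqrt TQ\rangle^{-2}$. Lemma 5(c), and Lemma 5(a) with $t=0$ and $\rho=s$, now give
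$$\|\iota_T^k\|_T\lesssim\begin{cases}T\Lambda_T^{-k\alpha/2},&k\alpha/2\le\gamma,\\ T\Lambda_T^{-s}\,\varepsilon^{s-k\alpha/2},&k\alpha/2>\gamma,\ \varepsilon>0.\end{cases}\tag{3.3}$$

The next lemma is the key estimate.

**Lemma 7 (gain from averaging).** *Let $\gamma\ge1$, let $t\le T$ be in $\mathbb D$, and let $F$ have $k$ legs. Then*
$$\|\mathcal A_{T,t}F\|_T\lesssim\frac Tt\Big(\frac{\Lambda_t}{\Lambda_T}\Big)^\rho\|F\|_t$$
*in each of the following cases:*

*(a) $0\le\rho\le s$ and $2\rho<k\alpha$;*

*(b) $\rho=s$, $F$ is even and $F(0,0)=0$.*

*Proof.* We may assume $T\ge2t$, so that $T^{-1/2}\le0.71\,t^{-1/2}$. Note that $t/T\le(\Lambda_t/\Lambda_T)^2$. Put
$$\Psi(\eta)=\sup_pe^{-Tp_\flat^2/32}F^T(p,\eta).$$
Both the supremum in $p$ and the integral $T^{d/2}\int dp$ of $e^{-Tp_\flat^2/32}$ are bounded. Summing (3.2) therefore gives
$$[\mathcal A_{T,t}F]_T\lesssim\Big(1+\frac Tt\langle\sqrt TQ\rangle^{-2}\Big)\Psi .$$
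Since $\Psi\le[F]_t$, the term $1$ contributes at most a constant times $(T/t)^\delta\|F\|_t^2$ to the squared norm. This is acceptable because $\delta<2-s$. It remains to prove
$$\int\chi_T(Q)\Psi^2\,dw\lesssim(\Lambda_t/\Lambda_T)^{2\rho}\|F\|_t^2.\tag{3.4}$$

*High frequencies: $\sum|\eta_i|>0.1\,t^{-1/2}$.* Up to relabelling, it suffices to treat the region $|\eta_1|>0.1\,t^{-1/2}/k$. For real $v$ with $|v|<0.05\,t^{-1/2}/k$, we have on this region
$$\Psi(\eta)\le[F]_t(\eta_1+v,\eta_2,\dots,\eta_k),\qquad w_\varepsilon(\eta_1)\lesssim w_\varepsilon(\eta_1+v).$$
The first inequality holds because $0.71+0.05<1$, and the second because $|\eta_1+v|\le\frac32|\eta_1|$. Average over $v$ and change variables. The contribution to (3.4) is at most a constant times
$$\|F\|_t^2\ \sup_Q\ t^{d/2}\int_{|v|<t^{-1/2}}\chi_T(Q-v)\,dv\lesssim\|F\|_t^2\,(t/T)^s,$$
by Hölder's inequality and $\|\chi_T\|_{L^{d/(2s)}}\lesssim T^{-s}$.

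*Low frequencies: $\sum|\eta_i|\le0.1\,t^{-1/2}$.* Let $\mathcal N=\Lambda_t^{k\alpha/2}\|F\|_t$. Lemma 6(c) gives $\Psi\lesssim\mathcal N$. In case (a), Lemma 5(a) finishes the proof.

In case (b), the function $z\mapsto F(zp,z\eta)$ vanishes to second order at $0$. By Lemma 6(c) and the Schwarz lemma,
$$|F(p,\eta)|\lesssim\mathcal N\,t\Big(|p|+\sum|\eta_i|\Big)^2$$
when $|p|+\sum|\eta_i|<0.9\,t^{-1/2}$. On the rest of the set in Lemma 6(c), this bound follows from that lemma directly. Since $|p|\le p_\flat+|Q|$ for real arguments, we obtain
$$\Psi(\eta)\lesssim\mathcal N\Big(t/T+t\sum|\eta_i|^2\Big).$$
By Lemma 5(a) with $\rho=0$ and Lemma 5(b), the contribution to (3.4) is $\lesssim\|F\|_t^2\big((t/T)^2+(t/T)^s\big)$. For $k=0$ only the first term occurs. As $s<2$, this proves (3.4). ∎

## 4. The renormalised symbols

For $\varepsilon\in[0,1]$, $T\in\mathbb D$ and $1\le n\le N$ we define even symbols $\sigma_T^n=\sigma_T^{n,\varepsilon}$. Start with
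$$\sigma_T^1=\sum_qa_q^\varepsilon\iota_T^q.$$
For $n\ge2$, let
$$D_t^n=\sum_{i=1}^{n-1}\sigma^i_{t/2}\star_\varepsilon\sigma_{t/2}^{n-i},\qquad \ell_t^{n,k}=t^{-1}D_t^{n,k}(0,0),$$
where $D_t^{n,k}$ is the $k$-leg component of $D_t^n$. Set
$$\sigma_T^n=\sum_{t\le T}\mathcal A_{T,t}\Big(D_t^n-\sum_{k:(n,k)\in\mathcal R}\ell_t^{n,k}\iota_t^k\Big)+\sum_{k:(n,k)\in\mathcal R}\Big(r_{n,k}^\varepsilon-\sum_{t>T}\ell_t^{n,k}\Big)\iota_T^k.\tag{4.1}$$
For $\varepsilon>0$ and $(n,k)\in\mathcal R$, the counterterm is
$$C_{n,k}^\varepsilon=\sum_{t\in\mathbb D}\ell_t^{n,k}.$$

**Proposition 8.** *These series converge, and for $n\le N$ and $T\in\mathbb D$,*
$$\|\sigma_T^n\|_T\lesssim T\Lambda_T^{n\kappa-2}\le T^{n\kappa/2},\qquad\lim_{\varepsilon\to0}\|\sigma_T^{n,\varepsilon}-\sigma_T^{n,0}\|_{T,\varepsilon}=0.$$

*Proof.* For $n=1$ both claims follow from (3.3). Indeed, the terms with $q\alpha/2>\gamma$ have norm $\lesssim\varepsilon^{s-\gamma}T\Lambda_T^{-s}$, and they are absent when $\varepsilon=0$.

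Let $2\le n\le N$, so that $\gamma\ge1$. By induction and Lemma 6,
$$\|D_t^n\|_t\lesssim t^2\Lambda_t^{n\kappa-4},\qquad|\ell_t^{n,k}|\lesssim t\Lambda_t^{n\kappa+k\alpha/2-4}.$$
In particular, the series for $C^\varepsilon_{n,k}$ converges when $\varepsilon>0$. By (3.3), for $(n,k)\in\mathcal R$ the symbol $\ell_t^{n,k}\iota_t^k$ obeys the same bound as $D_t^n$.

Splitting the sums at $t=\varepsilon^2$ shows that
$$\sum_{t\le T}t\Lambda_t^{y-2}\lesssim\Lambda_T^y\quad(y>0),\qquad\sum_{t>T}t\Lambda_t^{y-2}\lesssim\Lambda_T^y\quad(y<0).\tag{4.2}$$

Consider the $k$-leg component of the first bracket in (4.1).

* If $(n,k)\in\mathcal R$, it is even and vanishes at the origin. Lemma 7(b) applies with $\rho=s$, and $n\kappa+\rho=2+(n-1)\kappa>2$.
* If $(n,k)\notin\mathcal R$, then $k\ge1$ and $n\kappa+k\alpha/2>2$. Lemma 7(a) applies with some $\rho$ satisfying $n\kappa+\rho>2$.

In either case, for $t_0\le T$, the sum of the norms of the terms with $t\le t_0$ is at most a constant times
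$$T\Lambda_T^{-\rho}\sum_{t\le t_0}t\Lambda_t^{n\kappa+\rho-4}\lesssim T\Lambda_T^{-\rho}\Lambda_{t_0}^{n\kappa+\rho-2}.\tag{4.3}$$
Taking $t_0=T$ bounds the first sum in (4.1). For the second sum, use (3.3) and (4.2) with $y=n\kappa+k\alpha/2-2<0$, together with $|r^\varepsilon_{n,k}|\lesssim1\lesssim\Lambda_T^y$.

For convergence, fix $t$. The induction hypothesis and Lemma 6(a),(b) give
$$\|D_t^{n,\varepsilon}-D_t^{n,0}\|_{t,\varepsilon}\to0.$$
By Lemma 6(c), the numbers $\ell_t^{n,k}$ converge. By Lemma 7, each term of (4.1) converges in the stated sense. The tails are small by (4.3), on letting first $\varepsilon\to0$ and then $t_0\to0$. ∎

The parity assertion of Theorem 4 holds because (3.1) removes legs in pairs.

To obtain (2.1), evaluate (3.1) for $\iota_{t/2}^q$ and $\iota_{t/2}^{q'}$ at the origin. Each of the $l!\binom ql\binom{q'}l$ matchings of size $l$ gives
$$\int\Big(\int_0^{t/2}e^{-\tau|z|^2/2}d\tau\Big)^2f_\varepsilon^{*l}(dz).$$
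The squares $[it,it+t/2]\times[it+t/2,it+t]$, for $t\in\mathbb D$ and $0\le i<1/t$, tile the triangle $\{0<\tau<\tau'<1\}$ up to a null set. Hence, for $E\ge0$,
$$\sum_{t\in\mathbb D}t^{-1}\Big(\int_0^{t/2}e^{-\tau E}d\tau\Big)^2=\int_0^1(1-\tau)e^{-\tau E}d\tau,$$
which proves (2.1).

## 5. From symbols to solutions

Choose $\theta<\kappa/2$ with $(N+1)\theta>1$ and $2\theta>1-\gamma/2$. Choose $0<\zeta<\theta'<\theta$. Finally, choose $\nu\ge2$ so large that
$$\nu\delta>d,\qquad\nu\zeta>d,\qquad\kappa/2-d/(2\nu)>\theta.$$
For an operator $K\psi(x)=\int K(x,z)\psi(x+z)\,dz$ whose kernel is continuous in $x$, put
$$\|K\|_*=\int e^{|z|/2}\sup_x\langle x\rangle^{-\zeta}|K(x,z)|\,dz.$$

### 5.1 Random kernels

For a $k$-leg symbol $F$ at time $t\le1$, let $\mathrm{Op}_\varepsilon F$ be the operator with kernel
$$K(x,z)=I_k\Big(e^{iQ\cdot x}\check F(z,\eta)\prod_if_\varepsilon(\eta_i)^{1/2}\Big),\qquad\check F(z,\eta)=(2\pi)^{-d}\int e^{-ip\cdot z}F(p,\eta)\,dp.$$
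We extend this definition to all symbols by linearity.

**Lemma 9.** *We have $\mathbb E\|\mathrm{Op}_\varepsilon F\|_*\lesssim t^{-d/(2\nu)}\|F\|_{t,\varepsilon}$. If $\|F\|_{t,0}<\infty$, then $\mathbb E\|\mathrm{Op}_\varepsilon F-\mathrm{Op}_0F\|_*\to0$.*

*Proof.* Shifting the $p$-contour gives
$$|\check F(z,\eta)|\le t^{-d/2}e^{-|z|/\sqrt t}[F]_t(\eta).\tag{5.1}$$
Also $|e^{iQ\cdot x}-e^{iQ\cdot x'}|\le2(|x-x'|/\sqrt t)^\delta\langle\sqrt tQ\rangle^\delta$. Put $\Gamma_z=t^{-d/2}e^{-|z|/\sqrt t}\|F\|_t$. Equivalence of moments gives
$$\|K(x,z)\|_{L^\nu(\Omega)}\lesssim\Gamma_z,\qquad\|K(x,z)-K(x',z)\|_{L^\nu(\Omega)}\lesssim\Gamma_z\,(|x-x'|/\sqrt t)^\delta.$$
By Kolmogorov's criterion, $K(\cdot,z)$ has a continuous version whose supremum over any cube of side $\sqrt t$ has $L^\nu(\Omega)$ norm $\lesssim\Gamma_z$. Summing $\nu$-th powers over a grid of such cubes gives
$$\mathbb E\sup_x\langle x\rangle^{-\nu\zeta}|K(x,z)|^\nu\lesssim t^{-d/2}\Gamma_z^\nu.$$
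Taking $\nu$-th roots and integrating in $z$ proves the first claim.

For the second, repeat the argument with $\prod f_\varepsilon^{1/2}-\prod f_0^{1/2}$ in place of $\prod f_\varepsilon^{1/2}$, and use dominated convergence in $\eta$. ∎

The operator $\mathrm{Op}_\varepsilon F$ sends $e^{ip\cdot x}$ to $I_k\big(e^{i(p+Q)\cdot x}F(p,\eta)\prod f_\varepsilon^{1/2}\big)$. An integrable kernel is determined by its action on plane waves. So for $\varepsilon>0$, almost surely,
$$\begin{aligned}\mathrm{Op}_\varepsilon\iota_t^k&=\int_0^tP_\tau X_\varepsilon^{:k:}P_{t-\tau}\,d\tau,\\ \mathrm{Op}_\varepsilon(\mathcal A_{T,t}F)&=\mathcal A_{T,t}\mathrm{Op}_\varepsilon F,\\ \mathrm{Op}_\varepsilon(F\star_\varepsilon G)&=\mathrm{Op}_\varepsilon F\ \mathrm{Op}_\varepsilon G,\end{aligned}\tag{5.2}$$
where on operators $\mathcal A_{T,t}K=\sum_{i<T/t}P_{it}KP_{T-t-it}$. For the last identity, needed only when $\gamma\ge1$, apply the product formula and then integrate in $z$. The exchange of integrals is justified by (5.1).

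### 5.2 A deterministic extension lemma

For $0\le\beta\le1/2$, use the norm $\|\psi\|_{(\beta)}=\sup_x e^{-\beta\langle x\rangle}|\psi(x)|$ on continuous functions. For $0<h\le1/2$ and $nh\le1/2$, set
$$|K|_{n,h}=\sup_{0\le\beta\le1/2-nh}\|K\|_{(\beta)\to(\beta+nh)}.$$
Then
$$|KK'|_{n+n',h}\le|K|_{n,h}|K'|_{n',h},\qquad|P_t|_{0,h}\le e^{Ct},\qquad|K|_{n,h}\le h^{-\zeta}\|K\|_*\quad(n\ge1).$$
The second bound follows from $\Delta e^{\beta\langle x\rangle}\le Ce^{\beta\langle x\rangle}$, and the third from $y^\zeta e^{-hy}\le h^{-\zeta}$.

Let $W_1,\dots,W_N$ be continuous functions of at most linear growth, and put $W_n=0$ for $n>N$. The Feynman–Kac semigroup with potential $\sum_ny^nW_n$ is entire in $y$. Denote its Taylor coefficients by $S_t^n$. Then
$$S_t^0=P_t,\qquad S^n_{t+t'}=\sum_{i=0}^nS_t^iS_{t'}^{n-i},\qquad u\Big[\sum W_n\Big](t)=\sum_{n\ge0}S_t^n\varphi.\tag{5.3}$$
Expanding the exponential shows, for fixed potentials and $n\ge1$, that
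$$\Big|S_t^n-\int_0^tP_\tau W_nP_{t-\tau}\,d\tau\Big|_{n,h}=O(t^2).$$
Halve the time repeatedly in (5.3). At step size $t$ the accumulated error is $(T/t)\,O(t^2)$, which tends to zero. Thus, for $T\in\mathbb D$,
$$S_T^n=\int_0^TP_\tau W_nP_{T-\tau}\,d\tau+\sum_{t\le T}\mathcal A_{T,t}\sum_{i=1}^{n-1}S^i_{t/2}S_{t/2}^{n-i}.\tag{5.4}$$

**Lemma 10.** *Consider a sequence of such families $(W_n)$. Suppose that, for $1\le n\le N$ and $t\in\mathbb D$, the operators $S_t^n$ converge in $\|\cdot\|_*$ along the sequence and satisfy $\|S_t^n\|_*\le K_0t^{n\theta}$ with a common constant $K_0$.*

*Then $u[\sum W_n]$ converges locally uniformly, and the limit depends only on $\varphi$ and the limits of these operators. Moreover, uniformly along the sequence,*
$$\Big\|u\Big[\sum W_n\Big](t)-P_t\varphi-S_t^1\varphi\Big\|_{(1/2)}\le Ct^{2\theta},\qquad t\in\mathbb D.\tag{5.5}$$

*Proof.* **Step 1: times in $\mathbb D$.** Since $(N+1)\theta>1$, induction in (5.4) gives
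$$|S_t^n|_{n,h}\le\omega_n(h^{-\zeta}t^\theta)^n,$$
where $\omega_n=K_0$ for $1\le n\le N$ and
$$\omega_n=C2^{-n\theta}\sum_{i=1}^{n-1}\omega_i\omega_{n-i}\qquad(n>N),$$
with $C$ independent of $n$. We have $\sum_{0<i<n}\binom ni^{\theta'}\le n2^{n\theta'}$, and $Cn2^{-n(\theta-\theta')}\le1$ for large $n$. A second induction gives $\omega_n\le A^n(n!)^{-\theta'}$ for some $A$. Taking $h=1/(2n)$ and summing over $n\ge2$ proves (5.5), because $\zeta<\theta'$.

**Step 2: dyadic rational times $t\le T_0$.** Write $t=\sum_jt_j$ with $t_j\in\mathbb D$, where at most $T_0$ terms equal $1$ and the others are distinct. Then $\sum_j t_j^\theta\le C(T_0)$. By (5.3), for every $y>0$,
$$y^n|S_t^n|_{n,h}\le e^{CT_0}\prod_j\sum_{i\ge0}\frac{(yAh^{-\zeta}t_j^\theta)^i}{(i!)^{\theta'}}.$$
Use the elementary bound $\sum_ix^i(i!)^{-\theta'}\le\exp(C(x+x^{1/\theta'}))$, and choose $y$ so that $yAh^{-\zeta}=n^{\theta'}$. This gives
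$$|S_t^n|_{n,h}\le C^nh^{-n\zeta}n^{-n\theta'}.\tag{5.6}$$
With $h=1/(2n)$, the series in (5.3) therefore converges in $\|\cdot\|_{(1/2)}$, uniformly in such $t$ and along the sequence.

**Step 3: convergence.** By (5.4), induction and dominated convergence, $S_t^n$ is Cauchy in $|\cdot|_{n,h}$ for every $n$ and every $t\in\mathbb D$.

Let $S$ and $\widetilde S$ belong to two members of the sequence, and let $t\le T_0$ be a dyadic rational. Telescoping the product over the $t_j$ and using (5.6) gives
$$|S_t^n-\widetilde S_t^n|_{n,h}\le C(n,h,T_0)\sum_{\tau\in\mathbb D}\sum_{i=1}^n|S_\tau^i-\widetilde S_\tau^i|_{i,h}.$$
The right side tends to zero by Step 1 and dominated convergence. Each solution is continuous in $(t,x)$, so the solutions are locally uniformly Cauchy. Interlacing two sequences proves the assertion about the limit. ∎

### 5.3 Proof of Theorem 4

For $\varepsilon>0$ take
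$$W_1=\sum_qa_q^\varepsilon X_\varepsilon^{:q:},\qquad W_n=\sum_{k:(n,k)\in\mathcal R}(r_{n,k}^\varepsilon-C^\varepsilon_{n,k})X_\varepsilon^{:k:}\quad(2\le n\le N).$$
The supremum of $|X_\varepsilon|$ on a unit cube has all moments. By stationarity and Borel–Cantelli, these potentials almost surely have at most linear growth.

We claim that $S_T^n=\mathrm{Op}_\varepsilon\sigma_T^n$ for $1\le n\le N$ and $T\in\mathbb D$. For $n=1$ this is (5.2). For $n\ge2$, restrict the first sum in (4.1) to $t\ge t_0$. Since $\mathcal A_{T,t}\iota_t^k=\iota_T^k$, the resulting symbol is
$$\sum_{t_0\le t\le T}\mathcal A_{T,t}D_t^n+\sum_{k:(n,k)\in\mathcal R}\Big(r_{n,k}^\varepsilon-\sum_{t\ge t_0}\ell_t^{n,k}\Big)\iota_T^k.$$
Apply $\mathrm{Op}_\varepsilon$ and let $t_0\to0$. By Lemma 9, the limit is $\mathrm{Op}_\varepsilon\sigma_T^n$. By induction, (5.2) and (5.4), it is also $S_T^n$. This proves the claim.

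Proposition 8 and Lemma 9 give, for some $c>0$,
$$\mathbb E\|\mathrm{Op}_\varepsilon\sigma_t^{n,\varepsilon}\|_*\lesssim t^{n\theta+c}$$
uniformly in $\varepsilon\in[0,1]$. They also give convergence as $\varepsilon\to0$ for each fixed $t$. By dominated convergence,
$$\mathbb E\sum_{n=1}^N\sum_{t\in\mathbb D}t^{-n\theta}\big\|\mathrm{Op}_\varepsilon\sigma_t^{n,\varepsilon}-\mathrm{Op}_0\sigma_t^{n,0}\big\|_*\longrightarrow0.$$
The corresponding sum for $\mathrm{Op}_0\sigma_t^{n,0}$ alone is almost surely finite.

Every sequence $\varepsilon\to0$ thus has a subsequence along which Lemma 10 applies almost surely. The limit is determined by the operators $\mathrm{Op}_0\sigma_t^{n,0}$, which involve $(b,a,r)$ only through $(b(0),a^0,r^0)$. In particular, it does not depend on the subsequence. This proves convergence in probability. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Apply Theorem 4 with
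$$\gamma=m\alpha/2,\qquad a_q^\varepsilon=c_q\varepsilon^{(q-m)\alpha/2},\qquad r=0.$$
On $\mathcal R$ we have $k\alpha/2<\gamma$, so the counterterm has degree less than $m$.

If $m\alpha<2$, then $\mathcal R$ is empty. In general, $\mathcal R$ contains a pair with $k\ge1$ exactly when $(2m-1)\alpha\ge4$, and a pair with $k\ge2$ exactly when $(m-1)\alpha\ge2$. Together with the parity assertion, this proves parts 1 and 2. Part 3 holds because $a_q^0=c_m\mathbf 1_{q=m}$.

For $\varphi=1$, passing to the limit in (5.5) gives almost surely
$$U_{m,c_m}(t,0)-1=c_m\int_0^tP_\tau X_0^{:m:}(0)\,d\tau+O(t^{2\theta}),\qquad t\in\mathbb D.$$
Here the integral means $I_m\big(\iota_t^m(0,\eta)\prod f_0^{1/2}\big)$, whose kernel is symmetric and positive. By scaling, it has the law of $t^{1-m\alpha/4}$ times its value at $t=1$. Since $2\theta>1-m\alpha/4$, part 4 follows. ∎

**Proof of Theorem 2.** We first check that $J_l<\infty$ when $\min(l\alpha,d)>2$. Choose $2<\vartheta<\min(l\alpha,d)$. Then $f\in L^{d/(d-\vartheta/l)}$, so Young's inequality gives $f^{*l}\in L^1\cap L^{d/(d-\vartheta)}$. Since $|z|^{-2}$ is locally in $L^{d/\vartheta}$, Hölder's inequality gives the claim.

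*Part 1.* Take $\gamma=\gamma_*$ in Theorem 4. Since $2(2-\gamma_*)+j\alpha/2=2$, every $(n,k)\in\mathcal R$ has $k\le j$, and $(2,j)$ is the only pair with $k=j$.

Let $a_q^\varepsilon=c_q\varepsilon^{q\alpha/2-\gamma_*}$, so that $a^0=0$. Rescale $\tau$ and $z$ in (2.1) with $k=j$. The resulting power of $\varepsilon$ is
$$(q+q')\alpha/2-2\gamma_*-l\alpha+2=0.$$
Therefore
$$C_{2,j}^\varepsilon=\sum_{q+q'-2l=j}c_qc_{q'}\,l!\binom ql\binom{q'}l\int_0^{\varepsilon^{-2}}(1-\varepsilon^2\tau)\int e^{-\tau|z|^2/2}f^{*l}(z)\,dz\,d\tau.\tag{6.1}$$
Every $l$ that occurs satisfies $l\alpha\ge m\alpha-j\alpha/2>2$, and $d>2\gamma_*>2$. The double integrals increase to $J_l<\infty$. Hence $C_{2,j}^\varepsilon\to e_j$.

Now apply Theorem 4 twice.

* Take the coefficients $a^\varepsilon$ above, $r_{2,j}^\varepsilon=C_{2,j}^\varepsilon$, and all other $r$ equal to zero. This is legitimate because $C_{2,j}^\varepsilon$ depends only on $a^\varepsilon$, not on $r^\varepsilon$. The potential is $V_\varepsilon^{\gamma_*}$ minus a constant.
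* Take $a^\varepsilon=0$, $r^\varepsilon_{2,j}=e_j$, and all other $r$ equal to zero. By (2.1), the potential is $e_jX_\varepsilon^{:j:}-C_\varepsilon'$ for a constant $C'_\varepsilon$.

When $j=2$, the counterterms with $k=1$ vanish in both cases by parity. The two applications have the same $(a^0,r^0)$, hence the same limit $\bar u$.

We have $j\alpha<2\gamma_*<\min(d,4)$. Theorem 1 for the polynomial $e_jH_j$ therefore gives constants $C_\varepsilon''$ with
$$u[e_jX_\varepsilon^{:j:}-C_\varepsilon'']\to U_{j,e_j}.$$
For $\varphi=1$, both $\bar u$ and $U_{j,e_j}$ are continuous and equal to $1$ at time zero. So for small $t>0$, both are positive at $(t,0)$ with positive probability. Their approximations differ by the deterministic factor $e^{(C''_\varepsilon-C'_\varepsilon)t}$. Hence $C_\varepsilon''-C_\varepsilon'$ converges to some $c\in\mathbb R$, and $\bar u=e^{ct}U_{j,e_j}$ for all $\varphi$. Absorbing $c$ into the constant proves part 1.

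*Part 2.* Put $L=\varepsilon^{(\gamma-\gamma_*)/(2-\gamma_*)}$ and $\varepsilon'=\varepsilon/L$. Both tend to zero, and $L^2\varepsilon^{-\gamma}=(\varepsilon')^{-\gamma_*}$. By Theorem 1(4), we can fix $t>0$ such that $Y=U_{j,e_j}(t,0)$ is not almost surely constant.

Brownian scaling and part 1 show that
$$u[V_\varepsilon^\gamma-C_\varepsilon](L^2t,0)\overset{\text{law}}=z_\varepsilon Y_\varepsilon,$$
where $z_\varepsilon>0$ is deterministic and $Y_\varepsilon\to Y$ in probability.

Suppose the family were tight along a sequence. Since $L^2t\to0$ and the initial value is $1$, equicontinuity would force $z_\varepsilon Y_\varepsilon\to1$ in probability. Pass to a subsequence along which $z_\varepsilon$ converges in $[0,\infty]$. The limit $0$ is impossible, and any other limit makes $Y$ constant. This is a contradiction. ∎

**Proof of Corollary 3.** If $(2m-1)\alpha<4$, use Theorem 1.

If $(2m-1)\alpha>4$, use Theorem 2(2) with $\gamma=m\alpha/2$. Here $j=1$, because $e_1\ne0$ implies that $\Phi$ is not even.

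If $(2m-1)\alpha=4$, then $m\alpha/2=1+\alpha/4$, and $(2,1)$ is the only pair in $\mathcal R$ with $k\ge1$. Formula (6.1) with $j=1$ still holds. It involves only $l\ge m$, so $l\alpha>2$ and $C_{2,1}^\varepsilon\to e_1$. Theorem 4 with $a_q^\varepsilon=c_q\varepsilon^{(q-m)\alpha/2}$ and $r_{2,1}^\varepsilon=C_{2,1}^\varepsilon$ gives convergence with a constant counterterm. ∎

## References

1. S. Bai, M. S. Taqqu, *Sensitivity of the Hermite rank*, arXiv:1710.01612.
2. G. Bal, *Convergence to homogenized or stochastic partial differential equations*, Appl. Math. Res. Express (2011), 215–241.
3. A. Chandra, M. Hairer, *An analytic BPHZ theorem for regularity structures*, arXiv:1612.08138.
4. X. Chen, A. Deya, C. Ouyang, S. Tindel, *A K-rough path above the space-time fractional Brownian motion*, Stoch. PDE Anal. Comput. 9 (2021), 819–866.
5. R. L. Dobrushin, P. Major, *Non-central limit theorems for non-linear functionals of Gaussian fields*, Z. Wahrsch. Verw. Gebiete 50 (1979), 27–52.
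6. P. Duch, *Flow equation approach to singular stochastic PDEs*, arXiv:2109.11380.
7. L. Ferdinand, S. Mackowiak, A. Minguella, *Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime*, arXiv:2610.05391.
8. Y. Gu, G. Bal, *Weak convergence approach for parabolic equations with large, highly oscillatory, random potential*, Ann. Inst. H. Poincaré Probab. Stat. 52 (2016), 261–285.
9. M. Hairer, C. Labbé, *Multiplicative stochastic heat equations on the whole space*, J. Eur. Math. Soc. 20 (2018), 1005–1054.
10. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
11. T. Komorowski, E. Nieznaj, *On the asymptotic behavior of solutions of the heat equation with a random, long-range correlated potential*, Potential Anal. 33 (2010), 175–197.
12. R. Lang, N. X. Xanh, *Strongly correlated random fields as observed by a random walker*, Z. Wahrsch. Verw. Gebiete 64 (1983), 327–340.
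13. A. Lechiheb, *Parabolic equations with large long-range random potentials of arbitrary Hermite rank: convergence to Hermite-driven Feynman–Kac limits*, arXiv:2512.08496.
14. T. Lyons, *Differential equations driven by rough signals*, Rev. Mat. Iberoam. 14 (1998), 215–310.
15. P. Major, *Multiple Wiener–Itô Integrals*, Lecture Notes in Math. 849, Springer, 1981.
16. T. Matsuda, W. van Zuijlen, *Anderson Hamiltonians with singular potentials*, arXiv:2211.01199.
17. J. Polchinski, *Renormalization and effective Lagrangians*, Nuclear Phys. B 231 (1984), 269–295.
18. J.-F. Le Gall, *Sur le temps local d'intersection du mouvement brownien plan et la méthode de renormalisation de Varadhan*, Séminaire de Probabilités XIX, Springer, 1985, 314–331.
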